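\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\pp}{{\mathfrak p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\id}{id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Hilbert's Tenth Problem for compact complex manifolds]{Hilbert's Tenth Problem over complex function fields for compact complex manifolds}
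\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hilbert's Tenth Problem over $\C(t)$, and over every other complex function field, is undecidable when projective varieties are replaced by compact complex manifolds. In fact no algorithm can distinguish the manifolds which contain a rational curve from those which contain no curve at all, even among the members of one smooth family. Our manifolds are not K\"ahler, and the problem for algebraic varieties remains open. The proof uses the bilinearity of the Poincar\'e bundle of an elliptic curve.
\end{abstract}
\maketitle

\section{Introduction}

This paper grew out of an attempt to settle Hilbert's Tenth Problem over $\C(t)$. Over a ring $R$, the problem asks for an algorithm which recognizes the polynomial equations that can be solved in $R$. For $R=\Z$ there is none, because every recursively enumerable set of integers is Diophantine. This is the theorem of Davis, Putnam, Robinson and Matiyasevich (\cite{DPR61,Mat70}).

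For function fields a great deal is known. Denef proved undecidability for $\R(t)$ (\cite{Den78}), and Pheidas did so for $\mathbb F_q(t)$ with $q$ odd (\cite{Phe91}). Kim and Roush treated $\C(t_1,t_2)$ (\cite{KR92}), and Eisentr\"ager extended their result to all complex function fields in at least two variables (\cite{Eis04}). Eisentr\"ager and Shlapentokh showed that every function field of odd characteristic has an undecidable first-order theory (\cite{ES09}). They singled out Hilbert's Tenth Problem in one variable over an algebraically closed field as the main remaining question. In positive characteristic, a recent preprint of Fehm, together with a companion paper, answers it for rational function fields (\cite{Feh26}).

In characteristic zero the question is open. It is not even known whether the first-order theory of $\C(t)$ is decidable (see \cite{DF26}). Denef's method would apply if the set $\{f:\ord_0 f\geq0\}$ were Diophantine (see \cite{PZ00}), but the work of Koll\'ar (\cite{Kol08}) suggests that it is not.

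The problem has a geometric form. If $V$ is a projective variety with a surjective morphism to $\PP^1$, then the $\C(t)$-points of the generic fibre are the sections of $V\to\PP^1$. The nonconstant $\C(t)$-points of $V$ itself are its parametrized rational curves. Both notions make sense for any compact complex manifold, and for projective manifolds they do not change when holomorphic maps are allowed.

In this paper we prove that for compact complex manifolds the existence of a section and the existence of a rational curve are both undecidable. One family of manifolds works for all complex function fields at once, because each of its members contains either a rational curve or no curve whatsoever. This falls short of our original goal. The manifolds are not algebraic, and we make no claim about the decidability of $\C(t)$ in the language of rings.

Several ingredients are classical. It was Denef's idea to view the endomorphisms of an elliptic curve as $\C(t)$-points after dividing by $\pm1$ (\cite{Den78}). Turning a bilinear form into a torus bundle is the construction behind the Iwasawa manifold and the nonsplit extensions of complex tori (see \cite{BL99}). We also use Kummer's resolution of the quotient of a torus by $\pm1$. The main point is to control \emph{all} curves on the resulting manifolds, whatever their genus and degree.

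The paper is arranged as follows. In Section~\ref{encode} we state the results and translate Diophantine equations into line bundles. In Section~\ref{bundles} we replace the line bundles by bundles with compact fibres and study the curves on them. In Section~\ref{descend} we pass from an elliptic curve to $\PP^1$ and prove the main theorem. Section~\ref{fields} treats arbitrary function fields, and Section~\ref{open} lists open questions. A lemma about one particular torus is proved in the appendix.

\section{Using line bundles to encode Diophantine equations}\label{encode}

\subsection{Statement of results}
Compact Riemann surfaces are connected. We say that a complex manifold \emph{contains a curve} if it receives a nonconstant holomorphic map from a compact Riemann surface, and a \emph{rational curve} if it receives one from $\PP^1$.

\begin{notation}\label{not}
Let $E$ be the elliptic curve $y^2=x^3-2x$, and let $P=(2,2)$. Then $E\cong\C/\Z[i]$, and the endomorphism ring of $E$ is $R=\Z[i]$. Since $x(2P)=9/4$, the point $P$ has infinite order by the Nagell--Lutz theorem. Multiplying by $\bar\alpha$, we see that
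\begin{equation}\label{free}
\alpha\in R\text{ and }\alpha P=0\quad\Longrightarrow\quad\alpha=0.
\end{equation}
\end{notation}

Our main result is the following.

\begin{theorem}\label{main}
Let $S\subseteq\Z$ be recursively enumerable. There are a compact complex manifold $\calM$, a holomorphic submersion $\calM\to E$ with connected fibres $\calM_z$, and a holomorphic map $t:\calM\to\PP^1$ with the following properties.
\begin{enumerate}
\item If $z=nP$ for some $n\in S$, then $t:\calM_z\to\PP^1$ has a holomorphic section. In particular, $\calM_z$ contains a rational curve.
\item For every other $z\in E$, the manifold $\calM_z$ contains no curve.
\end{enumerate}
\end{theorem}

The manifold $\calM_{nP}$ is built by a fixed recipe from $n$ and a finite list of integer matrices. We call this data a \emph{description} of it, and we use descriptions as the inputs of algorithms.

Let $K$ be the function field of a smooth complex projective variety $Z$ of positive dimension. A \emph{$K$-point} of a compact complex manifold $M$ is a meromorphic map from $Z$ to $M$. In Section~\ref{fields} we deduce the following from Theorem~\ref{main}.

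\begin{theorem}\label{main2}
Let $K$ be a complex function field in one or more variables. No algorithm decides, given a description of a compact complex manifold $M$, whether $M$ has a nonconstant $K$-point. The same holds for the questions whether $M$ contains a curve, whether it contains a rational curve, and whether $t:M\to\PP^1$ has a section. This remains true if $M$ is restricted to a suitable fixed diffeomorphism type.
\end{theorem}

\subsection{Idea of proof}
We represent each unknown $\xi\in R$ twice: by the endomorphism $\bar\xi$ of $E$, and by the point $\xi P$, viewed as a line bundle of degree zero on $E$. Pulling back the line bundle $\eta P$ along the endomorphism $\bar\xi$ gives $\xi\eta P$. So a quadratic equation says that a certain line bundle becomes trivial on a certain curve. The agreement of the two representations is a condition of the same kind.

A line bundle is trivial on a curve exactly when the curve lifts to the associated $\C^*$-bundle. To obtain compact manifolds we map $\C^*$ into a compact torus $\Theta$ without curves, and we check that enough information survives. We then divide by $\pm1$ to turn copies of $E$ into copies of $\PP^1$. Six more $\Theta$-bundles remove the unwanted curves and force the solutions to be integral.

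\subsection{From Diophantine equations to bilinear forms}

\begin{lemma}\label{forms}
Let $S\subseteq\Z$ be recursively enumerable. There are $r\geq1$ and bilinear forms $\beta_1,\dots,\beta_m$ with integer coefficients in the variables $X_0,\dots,X_r$ and $Y_0,\dots,Y_r$ with the following properties.
\begin{enumerate}
\item The list contains $X_jY_0-X_0Y_j$ for $1\leq j\leq r$.
\item An element $\xi_1\in R$ lies in $S$ if and only if it extends to a tuple $\xi=(1,\xi_1,\dots,\xi_r)\in R^{r+1}$ with $\beta_1(\xi,\xi)=\dots=\beta_m(\xi,\xi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$ is Diophantine over $\Z$ by \cite{Mat70}, and $\Z$ is Diophantine over $\Z[i]$ by \cite{Den75}. So $S$ is defined over $R$ by a system of polynomial equations with coefficients in $R$. Replace $i$ in the coefficients by a new unknown $w$, and add the equation $w^2+1=0$. The new system still defines $S$, because $S$ is stable under complex conjugation. By introducing unknowns for products we may assume that all equations have degree at most two. Homogenize them to quadratic forms using $X_0$, and write each as $\beta(X,X)$ with $\beta$ bilinear over $\Z$. Finally add the forms in (1), which vanish when $X=Y$.
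\end{proof}

From now on we fix $S$ and the forms $\beta_1,\dots,\beta_m$.

\subsection{From bilinear forms to line bundles}
We identify $E$ with $\Pic^0(E)$ by $b\mapsto\calO([b]-[0])$. Let $C$ be a compact Riemann surface. A holomorphic map $\phi:C\to E$ induces homomorphisms $\phi^*:E\to\Pic^0(C)$ and $\phi_*:\Pic^0(C)\to E$. Both are zero if $\phi$ is constant, and otherwise $\phi_*$ is the norm map. For two such maps put
\[
\langle\psi,\phi\rangle=\psi_*\circ\phi^*\in R.
\]
The homomorphism $\phi_*$ depends $R$-linearly on $\phi$, and $\phi^*$ is its dual. The dual of an endomorphism $\alpha$ of $E$ is $\bar\alpha$. Hence the pairing is $R$-linear in $\psi$ and conjugate-linear in $\phi$. Moreover $\langle\phi,\phi\rangle=\deg\phi$, where a constant map has degree zero.

\begin{notation}
Let $A=E^{r+1}$, with coordinates $a_0,\dots,a_r$, and let $B=E^r$, with coordinates $b_1,\dots,b_r$. We put $b_0=P$. Let $\calP$ be the Poincar\'e bundle on $E\times E$. Its restriction to $E\times\{b\}$ has class $b$, and we fix a trivialization of it along $\{0\}\times E$. For $\beta=\sum c_{jk}X_jY_k$ define a line bundle on $A\times B$ by
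\[
\calL_\beta=\bigotimes_{j,k}\,(a_j,b_k)^*\calP^{\otimes c_{jk}}.
\]
It inherits a trivializing section along $\{0\}\times B$, which we denote by $1$.
\end{notation}

If $b\in B$ and $\phi=(\phi_0,\dots,\phi_r):C\to A$ is holomorphic, then the pullback of $\calL_\beta$ along $(\phi,b)$ has class
\begin{equation}\label{pullback}
\sum_{j,k}c_{jk}\,\phi_j^*(b_k)\in\Pic^0(C).
\end{equation}

\section{Bundles whose fibre contains no curve}\label{bundles}

Let $\Lambda\subset(\C^*)^2$ be the group generated by $(2,3)$ and $(5,7)$. Since $\log2\log7\neq\log3\log5$, the quotient
\[
\Theta=(\C^*)^2/\Lambda
\]
is a compact complex torus. By Lemma~\ref{nocurves} in the appendix, $\Theta$ contains no curve.

For a holomorphic line bundle $\calL$ on a complex manifold $W$, let $\calL^\times$ be the complement of the zero section, and put
\[
\Theta(\calL)=(\calL^\times\times\C^*)/\Lambda.
\]
This is a holomorphic principal $\Theta$-bundle over $W$.

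\begin{lemma}\label{lift}
Let $f:C\to W$ be a holomorphic map from a compact Riemann surface.
\begin{enumerate}
\item If $f^*\calL$ is trivial, then $f$ lifts to $\Theta(\calL)$.
\item If $f$ lifts to $\Theta(\calL)$, then $\deg f^*\calL=0$, and $\psi_*(f^*\calL)=0$ for every holomorphic map $\psi:C\to E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $(s,1)$, where $s$ is a trivializing section.

For (2), a lift is given on the universal cover of $C$ by a pair $(s,u)$, where $s$ is a nowhere vanishing section of the pullback of $\calL$ and $u$ is a nowhere vanishing function. Continuation along a loop multiplies $(s,u)$ by the value of a character
\[
\rho=(\rho_1,\rho_2):H_1(C,\Z)\to\Lambda.
\]
So $f^*\calL$ has constant transition functions, and its degree is zero.

We may assume that $\psi$ is nonconstant. Let $\tau:H_1(E,\Z)\to H_1(C,\Z)$ be the transfer, which sends a loop avoiding the branch points to its full preimage. Take norms over small discs in $E$, choosing a branch of $(s,u)$ on each component of the preimage. We obtain a multivalued function $\Nm(u)$ on $E$ with multipliers $\rho_2\circ\tau$, and a multivalued section $\Nm(s)$ of $\psi_*(f^*\calL)$ with multipliers $\rho_1\circ\tau$. Both are holomorphic and nowhere zero.

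The form $d\log\Nm(u)$ is holomorphic on $E=\C/\Z[i]$, so it equals $c\,dz$ for some $c\in\C$. The multipliers of $\Nm(u)$ along the two standard loops are $e^c$ and $e^{ic}$, and they are positive rational numbers. Positivity gives $c=2\pi(k+li)$ with $k,l\in\Z$. Then $e^{2\pi k}$ and $e^{-2\pi l}$ are rational. Since $e^\pi$ is transcendental by Gelfond's theorem (see \cite{Bak75}), we get $c=0$.

Thus $\rho_2\circ\tau$ is trivial. The second projection is injective on $\Lambda$, so $\rho_1\circ\tau$ is trivial too. Hence $\Nm(s)$ is single-valued, and it trivializes $\psi_*(f^*\calL)$.
\end{proof}

\begin{notation}
Let $N$ be the fibre product of $\Theta(\calL_{\beta_1}),\dots,\Theta(\calL_{\beta_m})$ over $A\times B$. It is a principal $\Theta^m$-bundle. We write $N_b$ for its fibre over $b\in B$. Let $O_b\in N_b$ be the point over $a=0$ all of whose $m$ components are represented by $(1,1)$.
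\end{notation}

The next proposition shows that a curve in $N_b$ produces a solution of our equations, provided that it meets the locus $a_0=0$ only at $O_b$.

\begin{proposition}\label{curves}
Let $g:C\to N_b$ be a nonconstant holomorphic map from a compact Riemann surface, and put $\phi_j=a_j\circ g$.
\begin{enumerate}
\item The map $\phi_0$ is nonconstant.
\item If $g$ sends every point of $\phi_0^{-1}(0)$ to $O_b$, then $b_1=nP$ for some $n\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{pullback} and Lemma~\ref{lift}, for each form $\sum c_{jk}X_jY_k$ in our list and each $\psi:C\to E$ we have
\begin{equation}\label{relation}
\sum_{j,k}c_{jk}\langle\psi,\phi_j\rangle\,b_k=0.
\end{equation}
For the form $X_jY_0-X_0Y_j$ this reads
\begin{equation}\label{special}
\langle\psi,\phi_j\rangle P=\langle\psi,\phi_0\rangle\,b_j.
\end{equation}

Suppose that $\phi_0$ is constant. Taking $\psi=\phi_j$ in \eqref{special} gives $(\deg\phi_j)P=0$, so every $\phi_j$ is constant. Then $g$ maps $C$ into a copy of $\Theta^m$ and is itself constant. This proves (1).

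Put $d=\deg\phi_0>0$ and $\nu_j=\langle\phi_j,\phi_0\rangle$, and let $\psi_j=d\phi_j-\nu_j\phi_0$. Then $\langle\psi_j,\phi_0\rangle=0$. By \eqref{special} and \eqref{free} we also have $\langle\psi_j,\phi_j\rangle=0$. Hence $\deg\psi_j=\langle\psi_j,\psi_j\rangle=0$, that is,
\begin{equation}\label{rankone}
d\phi_j-\nu_j\phi_0\text{ is constant.}
\end{equation}

Now assume the hypothesis of (2). We claim that $g$ is constant on the fibres of $\phi_0$. Let $\Gamma$ be the normalization of an irreducible component of the curve
\[
\{(z,z')\in C\times C:\phi_0(z)=\phi_0(z')\}.
\]
It maps onto $E$, so it has a point over $0$, and at this point $g(z)=g(z')=O_b$. By \eqref{rankone}, the map $\phi_j(z)-\phi_j(z')$ on $\Gamma$ takes values in the finite group $E[d]$. It is therefore constant, and hence zero. So $g(z)$ and $g(z')$ always lie in the same fibre of $N\to A\times B$, and their difference is a holomorphic map $\Gamma\to\Theta^m$. This map is also constant, and hence trivial. The claim follows.

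Consequently $g=\sigma\circ\phi_0$ for a map $\sigma:E\to N_b$. It is continuous, and holomorphic away from the branch points of $\phi_0$, so it is holomorphic. We have $a_0\circ\sigma=\id$ and $\sigma(0)=O_b$. Thus each $a_j\circ\sigma$ is an endomorphism of $E$, which we write as $\bar\xi_j$, and $\xi_0=1$.

Apply \eqref{relation} and \eqref{special} to $\sigma$ in place of $g$, with $\psi=\id$. Since $\langle\id,\bar\xi_j\rangle=\xi_j$, equation \eqref{special} gives $b_j=\xi_jP$. Then \eqref{relation} becomes $\beta(\xi,\xi)P=0$ for every $\beta$ in our list. By \eqref{free} and Lemma~\ref{forms} we conclude that $\xi_1\in S$.
\end{proof}

\section{Descending to the rational function field}\label{descend}

We first lift the map $(a,b)\mapsto(-a,b)$ to $N$. Let $\calL$ be one of the bundles $\calL_\beta$. By the seesaw theorem, $([-1]\times\id)^*\calP\cong\calP^{-1}$. So there is a nondegenerate holomorphic pairing
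\begin{equation}\label{pairing}
\calL_{(a,b)}\otimes\calL_{(-a,b)}\longrightarrow\C,
\end{equation}
and it is unique up to a scalar. Since $B$ is compact, we can normalize it so that $1\otimes1\mapsto1$ along $\{0\}\times B$. By uniqueness it is then symmetric. For a nonzero $\ell\in\calL_{(a,b)}$, let $\ell'\in\calL_{(-a,b)}$ be the element which pairs with $\ell$ to $1$. The involution $(\ell,u)\mapsto(\ell',u^{-1})$ conjugates each element of $\Lambda$ to its inverse, so it descends to $\Theta(\calL)$.

Together these maps give an involution $\iota$ of $N$ over $B$. It fixes each point $O_b$, and all of its fixed points lie over $A[2]\times B$. At a fixed point, its differential is $-1$ on the tangent space of $\Theta^m$ and on the tangent space of $A$. Being an involution, the differential is $-1$ on the whole tangent space of $N_b$. Hence there are local coordinates $(b,w)$ in which $\iota(b,w)=(b,-w)$.

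Let $\tilde N$ be the blow-up of $N$ along the fixed locus of $\iota$, and let
\[
\pi:\tilde N\to V=\tilde N/\iota
\]
be the quotient map. The local coordinates show that $V$ is a compact complex manifold, that $V\to B$ is a submersion, and that $\pi$ is ramified exactly along the exceptional divisor. Over each $b\in B$, the branch divisor is a disjoint union of projective spaces with normal bundle $\calO(-2)$.

\begin{notation}
For $e\in E[2]$, let $\tilde D_e$ be the part of the exceptional divisor on which $a_0=e$. Let $\tilde D_*$ be the component which lies over the points $O_b$. Their images in $V$ are denoted by $D_e$ and $D_*$, so that $\pi^*D_e=2\tilde D_e$ and $\pi^*D_*=2\tilde D_*$. The map $x\circ a_0$ descends to a holomorphic map $t:V\to\PP^1$.

Let $\calH$ be the pullback to $V$ of $\bigotimes_{j=1}^r b_j^*\calO([0])$, an ample line bundle on $B$. Put
\[
\calD_e=\calO(D_e)\otimes t^*\calO(-1)\qquad\text{for }e\in E[2]\cup\{*\}.
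\]
We define $\calM$ to be the fibre product over $V$ of $\Theta(\calH)$ and the five bundles $\Theta(\calD_e)$.
\end{notation}

The coordinate $b_1$ gives a submersion $\calM\to E$ with compact connected fibres $\calM_z$ of dimension $2r+2m+12$. We again write $t$ for the map $\calM\to V\to\PP^1$.

\begin{proposition}\label{exists}
If $n\in S$, then $t:\calM_{nP}\to\PP^1$ has a holomorphic section.
\end{proposition}

\begin{proof}
Choose $\xi=(1,n,\xi_2,\dots,\xi_r)$ as in Lemma~\ref{forms}. Put $b_j=\xi_jP$, and let $\phi:E\to A$ have components $\bar\xi_j$. By \eqref{pullback}, the pullback of each $\calL_\beta$ to $E$ has class $\beta(\xi,\xi)P=0$. Let $s_\beta$ be its trivializing section with $s_\beta(0)=1$. The pairs $(s_\beta,1)$ define a map $\sigma:E\to N_b$ with $a_0\circ\sigma=\id$ and $\sigma(0)=O_b$.

The pairing \eqref{pairing} of $s_\beta(z)$ with $s_\beta(-z)$ is a holomorphic function on $E$, so it is identically $1$. Hence $\sigma(-z)=\iota(\sigma(z))$. The lift $\tilde\sigma:E\to\tilde N$ of $\sigma$ therefore descends along $x:E\to\PP^1$ to a map $f:\PP^1\to V$ with $t\circ f=\id$.

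Let $e\in E[2]$. Since $a_0=e$ on $\tilde D_e$, we have $\tilde\sigma^*\tilde D_e\leq(a_0\circ\sigma)^*[e]=[e]$. Equality holds because $\sigma(e)$ is fixed by $\iota$. In the same way $\tilde\sigma^*\tilde D_*=[0]$. From $f\circ x=\pi\circ\tilde\sigma$ we now get $\deg f^*D_e=1$ for all five indices $e$. So each $f^*\calD_e$ has degree zero, and so does $f^*\calH$, since $b$ is constant. Line bundles of degree zero on $\PP^1$ are trivial. By Lemma~\ref{lift}, the map $f$ lifts to $\calM$, and the lift lies over $b_1=nP$.
\end{proof}

\begin{proposition}\label{only}
If $\calM_z$ contains a curve, then $z=nP$ for some $n\in S$.
\end{proposition}

\begin{proof}
Take a nonconstant map from a compact Riemann surface $X$ to $\calM_z$, and let $f:X\to V$ be its projection. Since $\Theta$ contains no curve, $f$ is nonconstant. By Lemma~\ref{lift},
\begin{equation}\label{degrees}
\deg f^*\calH=0,\qquad \deg f^*\calO(D_e)=\deg(t\circ f)\quad\text{for }e\in E[2]\cup\{*\}.
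\end{equation}
The first equation shows that $f(X)$ lies over a single point $b\in B$, and $b_1=z$.

Suppose that $f(X)\subseteq D_e$ for some $e\in E[2]$. Then $t\circ f$ is constant, while $f(X)$ lies in a projective space on which $\calO(D_e)$ restricts to $\calO(-2)$. This contradicts \eqref{degrees}. So $f(X)$ is not contained in the branch divisor.

Let $C$ be the normalization of an irreducible component of $X\times_V\tilde N$. It comes with a finite map $h:C\to X$ and a map $\tilde g:C\to\tilde N$ such that $\pi\circ\tilde g=f\circ h$. The image of $\tilde g$ is not contained in the exceptional divisor, so the induced map $g:C\to N_b$ is nonconstant. By Proposition~\ref{curves}(1), the map $\phi_0=a_0\circ g$ is nonconstant too.

Since $a_0=0$ on $\tilde D_*$, there is an inequality of effective divisors
\[
\tilde g^*\tilde D_*\leq\phi_0^*[0].
\]
The two sides have the same degree, because \eqref{degrees} gives
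\[
2\deg\tilde g^*\tilde D_*=\deg h\cdot\deg f^*D_*=\deg(t\circ f\circ h)=\deg(x\circ\phi_0)=2\deg\phi_0.
\]
So they are equal, and $g$ sends every point of $\phi_0^{-1}(0)$ to $O_b$. Now apply Proposition~\ref{curves}(2).
\end{proof}

Propositions~\ref{exists} and~\ref{only} together prove Theorem~\ref{main}.

\begin{remark}\label{notkahler}
The manifolds $\calM_z$ are not K\"ahler. Let $V_z$ be the fibre of $V$ over $b_1=z$. The bundle $\calD_0$ has degree $-2$ on a line in $D_0\cap V_z$, so its real Chern class on $V_z$ is nonzero. Its pullback to $\calM_z$ has constant transition functions, so this class pulls back to zero. But a surjective holomorphic map from a compact K\"ahler manifold induces an injection on real cohomology (\cite[Lemma 7.28]{Voi02}).
\end{remark}

\section{Arbitrary function fields}\label{fields}

Passing from a rational function field to a finite extension usually requires control of Mordell--Weil ranks, as in \cite{Eis04,ES09}. Here no such step is needed, since Proposition~\ref{only} applies to curves of every genus.

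\begin{proof}[Proof of Theorem~\ref{main2}]
Apply Theorem~\ref{main} to a recursively enumerable set $S$ which is not recursive. A description of $\calM_{nP}$ consists of $n$ and the matrices of the fixed forms $\beta_1,\dots,\beta_m$, so it can be computed from $n$. By Ehresmann's theorem, the manifolds $\calM_{nP}$ are all diffeomorphic. The existence of a curve, of a rational curve, and of a section of $t$ are each equivalent to $n\in S$.

It remains to show the same for nonconstant $K$-points, where $K=\C(Z)$. If $n\in S$, compose a nonconstant element of $K$ with a section of $t$. Conversely, suppose that there is a nonconstant meromorphic map from $Z$ to $\calM_{nP}$. Choose two points at which it is holomorphic and takes different values, and choose an irreducible projective curve in $Z$ through both. The map restricts to a nonconstant meromorphic map on the normalization of this curve. A meromorphic map from a smooth curve to a compact complex manifold is holomorphic. So $\calM_{nP}$ contains a curve, and $n\in S$.
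\end{proof}

\begin{remark}
The condition on orders which is missing from Denef's method over $\C(t)$ is also available in this setting. Let $\pp$ be a point of a compact Riemann surface $X$, and let $D$ be the exceptional curve in the blow-up of $X\times\PP^1$ at $(\pp,\infty)$. By Lemma~\ref{lift}, the graph of $f\in\C(X)$ lifts to $\Theta(\calO(D))$ if and only if $\ord_\pp f\geq0$.
\end{remark}

\section{Open questions}\label{open}

Our construction works by killing Chern classes. As Remark~\ref{notkahler} shows, this cannot be done with K\"ahler manifolds, so the following questions require a different idea.

\begin{question}
Is there an algorithm which decides whether an explicitly given holomorphic map from a compact K\"ahler manifold onto $\PP^1$ has a section?
\end{question}

\begin{question}
Is there a projective morphism $\mathcal V\to E$, defined over $\Q$, for which the set of $n\in\Z$ such that $\mathcal V_{nP}$ contains a complex rational curve is not recursive? This would imply that Hilbert's Tenth Problem over $\C(t)$ is undecidable.
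\end{question}

\section{Appendix}

Here we prove the property of $\Theta$ used in Sections~\ref{bundles} and~\ref{descend}.

\begin{lemma}\label{nocurves}
The torus $\Theta=(\C^*)^2/\langle(2,3),(5,7)\rangle$ contains no curve.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be the standard basis of $\C^2$. Then $\Theta=\C^2/L$, where $L$ has the basis
\[
2\pi ie_1,\quad 2\pi ie_2,\quad\lambda_1=(\log2,\log3),\quad\lambda_2=(\log5,\log7).
\]
A curve in $\Theta$ gives a nonzero effective divisor. The Chern class of such a divisor is a nonzero positive semidefinite Hermitian form $H$ on $\C^2$ whose imaginary part is integral on $L\times L$ (\cite[Chapter I]{Mum70}). We take $H$ to be linear in the first variable.

Let $G$ be the restriction of $\operatorname{Re}H$ to $\R^2$. It is a symmetric bilinear form, and the numbers
\[
n_{jk}=\operatorname{Im}H(2\pi ie_j,\lambda_k)=2\pi G(e_j,\lambda_k)
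\]
are integers. The equation $G(\lambda_1,\lambda_2)=G(\lambda_2,\lambda_1)$ says that
\[
n_{12}\log2+n_{22}\log3=n_{11}\log5+n_{21}\log7.
\]
By unique factorization all $n_{jk}$ vanish. Since $\lambda_1$ and $\lambda_2$ span $\R^2$, we get $G=0$. In particular $H(e_1,e_1)=H(e_2,e_2)=0$. As $H$ is positive semidefinite, this forces $H=0$, a contradiction.
\end{proof}

\end{document}
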